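\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\CH{\mathcal{H}}
\def\CB{\mathcal{B}}
\def\CO{\mathcal{O}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\g{\mathfrak{g}}
\def\z{\mathfrak{z}}
\def\bk{\mathbf{k}}
\def\bs{\backslash}
\def\la{\langle}
\def\ra{\rangle}
\def\eps{\varepsilon}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Heat kernel transform on nilmanifolds]{The heat kernel transform on nilmanifolds of arbitrary step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the heat kernel transform of a compact nilmanifold maps every central isotypic component onto a weighted Bergman space if and only if the step is at most two. In step two we describe the image for every left-invariant metric and every discrete subgroup. For lattices we also decide when finitely many Bergman spaces with signed weights and absolutely convergent inner products suffice. For Heisenberg nilmanifolds the least number of such spaces is two.
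\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected, simply connected nilpotent Lie group with a left-invariant Riemannian metric, let $\Gamma<G$ be discrete, and put $M=\Gamma\bs G$. For $t>0$ and $f\in L^2(M)$ the function $e^{t\Delta}f$ continues holomorphically to $M_\C=\Gamma\bs G_\C$. This defines the heat kernel transform
$$T_t:L^2(M)\to\CO(M_\C),$$
and we want to describe its image. For Euclidean spaces, compact groups and compact symmetric spaces the analogous image is a weighted Bergman space \cite{B,H,S}; for symmetric spaces of the non-compact type it is not \cite{KOS}. For non-abelian nilpotent groups the following cases have been treated.
\begin{itemize}
\item The Heisenberg group with trivial $\Gamma$ \cite{KTX1}. Here weights of variable sign have to be admitted.
\item The Heisenberg group with its standard lattice. Kr\"otz, Thangavelu and Xu show that every isotypic component for the centre is mapped onto a Bergman space with positive weight \cite[Theorems 4.1 and 4.7]{KTX2}. They then write the whole image as a sum of three spaces. Two of these have signed weights, and their inner products are limits along an exhaustion \cite[Theorem 4.13]{KTX2}.
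\item Groups of H-type with the standard Laplacian, $\Gamma$ being trivial or a lattice. Dasgupta and Thangavelu \cite{DT} reduce this case to the Heisenberg group.
\end{itemize}

Our aim is to find out how far the two results of \cite{KTX2} extend. The metric and the time $t>0$ are arbitrary throughout.

We first describe $\im T_t$ by explicit positive Gaussian weights for all groups of step two and all discrete $\Gamma$ (Theorem \ref{thm:two}). This includes the surjectivity for general $\Gamma$ that was left open in \cite[Remark 4.9]{KTX2}.

We then prove the converse. For a lattice $\Gamma$, all central isotypic components are mapped onto Bergman spaces \emph{if and only if $G$ has step at most two} (Theorem \ref{thm:main}). In higher step no other invariant decomposition works either, provided that transforms of smooth functions have finite moments with respect to the weights, as they do in step two. If $M$ fibres over an Engel nilmanifold, this proviso is unnecessary. We have not been able to remove it in general.

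Finally we turn to signed weights, and require all integrals to converge absolutely. A compact nilmanifold of step two admits a finite decomposition of this kind if and only if the skew-symmetric maps $J_\lambda$ defining its Lie bracket commute (Theorem \ref{thm:finite}). For every compact Heisenberg nilmanifold two summands suffice, with no exhaustion, and one does not.

\section{Nilmanifolds and the heat kernel transform}

\subsection{Notation}
Let $\g=\g^1\supset\g^2=[\g,\g]\supset\dots\supset\g^s\neq0$ be the lower central series of the Lie algebra, so that $s$ is the step. Let $X_1,\dots,X_n$ be an orthonormal basis adapted to it, and let $\Delta=\sum X_j^2$. The polar map $(g,Y)\mapsto g\exp iY$ is a diffeomorphism $G\times\g\to G_\C$.

Let $\pi$ be a unitary representation of $G$ on a separable Hilbert space. We write $Xv$ for $d\pi(X)v$. For $Y\in\g$ the positive operator $e^{iY}$ is defined by the spectral theorem. If $v$ is outside the domain of a self-adjoint operator $A$, we put $\|Av\|=\infty$. We recall from \cite{N} that the closure $H$ of $-\Delta$ is self-adjoint, and that $e^{-tH}=\pi(k_t)$ with $k_t\in L^1(G)$ the heat kernel. The smooth vectors form the Fr\'echet space defined by the norms $\|(1+H)^kv\|$, and they satisfy
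\begin{equation}\label{ell}
\|X_jv\|\le\|H^{1/2}v\|,\qquad\|X_iX_jv\|\le C\|(1+H)v\|.
\end{equation}
The image of $\Delta$ in a quotient of $\g$ is the Laplacian of the quotient inner product.

We denote by $R$ the right regular representation on $L^2(M)$. If $\Gamma$ is a lattice, then $R$ is a direct sum of irreducibles, and the eigenspaces of $H$ have finite dimension. Moreover, the centre, the groups $\exp\g^j$ and their products meet $\Gamma$ in lattices, and $\Gamma$ projects to a lattice in the corresponding quotients. See \cite{CG} for the rational structure of $G$ and for Kirillov theory.

\subsection{Holomorphic extension}
Entire vectors for nilpotent groups were studied by Goodman \cite{G}. We need to know that the heat semigroup produces entire vectors of finite order. This follows from a weighted form of Nelson's commutator argument. Put $\kappa=4^{s-1}$.

\begin{lem}\label{lem:words}
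Let $\rho\ge1$, and let $v$ lie in the spectral subspace of $H$ for $[0,\rho^2]$. Then
$$\sum_{\ell\ge0}\frac{\|Z^\ell v\|}{\ell!}\le\exp\big(C\rho(1+|Z|)^\kappa\big)\|v\|\qquad(Z\in\g_\C).$$
\end{lem}

\begin{proof}
Let the depth $d_j$ of $X_j$ be the largest $d$ with $X_j\in\g^d$. Given $N\ge1$ and $0<\eps<1$, assign to $X_j$ the size $r_j=N\eps^{4^{d_j-1}}$. The size $r(u)$ of a word $u$ in the $X_j$ is the product of the sizes of its letters. If $X_k$ occurs in $[X_i,X_j]$, then $d_k>\max(d_i,d_j)$, and therefore
\begin{equation}\label{sizes}
r_k\le\frac{\eps}{N}\,r_ir_j,\qquad r_ir_k\le\frac{\eps}{N}\,r_j^3.
\end{equation}

We claim that there are $\eps_0,C_0$, depending only on $\g$ and its inner product, with the following property. If $\eps\le\eps_0$ and $N\eps^\kappa\ge C_0\rho$, then $\|uv\|\le r(u)\|v\|$ for all words $u$ of length $\ell\le N$ and all $v$ in the spectral subspace.

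For $\ell\le1$ this follows from (\ref{ell}). Let $\ell\ge2$ and argue by induction. Commute two letters $X_a,X_b$ of least depth to the left end of $u$. This gives $X_aX_bu'$, plus $O(\ell)$ words of length $\ell-1$ with bounded coefficients. By (\ref{sizes}) these have size at most $\eps r(u)/N$. Next, by (\ref{ell}),
$$\|X_aX_bu'v\|\le C\|u'(1+H)v\|+C\|[\Delta,u']v\|.$$
The first term is at most $2C\rho^2r(u')\|v\|\le\frac12r(u)\|v\|$ if $C_0$ is large. The commutator consists of $O(\ell)$ words of length $\ell-1$. In each of them a letter $X_j$ of $u'$ is replaced by $X_iX_k$ or $X_kX_i$, where $X_k$ occurs in $[X_i,X_j]$. Since $r_a,r_b\ge r_j$, these words also have size at most $\eps r(u)/N$. Altogether $\|uv\|\le(\frac12+C'\eps)r(u)\|v\|$, which proves the claim.

Now take $\eps=c/(1+|Z|)$ with $c$ small, and $N=\max(\ell,C_0\rho\eps^{-\kappa})$. Then $\|Z^\ell v\|\le(\sqrt n\,|Z|\eps N)^\ell\|v\|\le(N/6)^\ell\|v\|$. Divide by $\ell!$ and sum.
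\end{proof}

\begin{prop}\label{prop:ext}
Let $v=e^{-tH}f$. The orbit map of $v$ extends holomorphically to $G_\C$, with $\pi(\exp iY)v=e^{iY}v$ and
\begin{equation}\label{order}
\|\pi(\exp Z)v\|\le\exp\big(C_t(1+|Z|)^{2\kappa}\big)\|f\|.
\end{equation}
Moreover, for each $X\in\g$ there are $C$ and $k$, allowed to depend on $v$, such that
\begin{equation}\label{bern}
\|e^{iY}Xv\|\le C(1+|Y|)^k\|e^{iY}v\|\qquad(Y\in\g).
\end{equation}
\end{prop}

\begin{proof}
Split $f$ according to the spectral intervals $[(\rho-1)^2,\rho^2)$, $\rho=1,2,\dots$, apply Lemma \ref{lem:words} and sum. This gives the extension and (\ref{order}).

Let $v\ne0$ and $u=e^{iY}v$. By analytic continuation $e^{iY}Xv=(\Ad(\exp iY)X)u$, and $\Ad(\exp iY)$ is polynomial in $Y$. So it suffices to bound $\|X_ju\|/\|u\|$ by a polynomial in $|Y|$. Jensen's inequality for the convex function $\cosh(2\sqrt x)$ gives
$$\cosh\frac{2\|X_ju\|}{\|u\|}\le\frac{\|e^{iX_j}u\|^2+\|e^{-iX_j}u\|^2}{2\|u\|^2}.$$
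Here $e^{\pm iX_j}u=\pi(\exp(\pm iX_j)\exp iY)v$ and $\|u\|\ge\|v\|^2/\|e^{-iY}v\|$. The group law is polynomial, so by (\ref{order}) the right side is at most the exponential of a polynomial in $|Y|$.
\end{proof}

\subsection{Bergman subspaces}
For a function $F$ on $M_\C$ and $Y\in\g$ put $F_Y(m)=F(m\exp iY)$, $m\in M$. Let $\CO_2(M_\C)$ consist of the holomorphic $F$ for which $\|F_Y\|=\|F_Y\|_{L^2(M)}$ is locally bounded in $Y$. For compact $M$ this is all of $\CO(M_\C)$. If $F\in\CO_2(M_\C)$, then $\zeta\mapsto F(\,\cdot\,\exp\zeta Y)$ is an entire $L^2(M)$-valued function, and hence
\begin{equation}\label{slice}
F_Y=e^{iY}F_0.
\end{equation}
Point evaluations are continuous on the smooth vectors of $R$. Thus, by Proposition \ref{prop:ext}, the formula $T_tf(\Gamma z)=(R(z)e^{-tH}f)(\Gamma e)$ defines the holomorphic extension of $e^{-tH}f$, and $T_tf\in\CO_2(M_\C)$. We identify eigenfunctions of $H$ with their extensions.

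Let $V\subset L^2(M)$ be a closed invariant subspace and $\mu$ a positive Borel measure on $\g$. Put
$$\CB(V,\mu)=\Big\{F\in\CO_2(M_\C):F_0\in V,\ \|F\|_\mu^2:=\int_\g\|F_Y\|^2\,d\mu(Y)<\infty\Big\}.$$
By the polar decomposition, these norms are the ones that come from left $G$-invariant measures on $G_\C$. We call $V$ a \emph{Bergman subspace} if for some $\mu$ we have $T_t(V)=\CB(V,\mu)$ and $\|T_tf\|_\mu\asymp\|f\|$ on $V$. We call it \emph{tempered} if $\mu$ can be chosen so that, in addition,
\begin{equation}\label{temp}
\int_\g|Y|^{2k}\|(T_tf)_Y\|^2\,d\mu(Y)<\infty
\end{equation}
for all $k\in\N$ and all smooth vectors $f\in V$. Condition (\ref{temp}) is the familiar relation between smoothness of $f$ and decay of $T_tf$; see \cite{HL} for compact groups.

\section{A Gutzmer formula and ground states in step two}

In this section $s\le2$ and $\z=[\g,\g]$. For $\lambda\in\z$ define the skew-symmetric map $J_\lambda$ on $\g$ by $\la J_\lambda X,Y\ra=\la\lambda,[X,Y]\ra$. Let $J_\lambda=I_\lambda|J_\lambda|$ be its polar decomposition, with $I_\lambda=0$ on $\ker J_\lambda$. Put
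\begin{gather*}
Q_\lambda=|J_\lambda|\coth(2t|J_\lambda|),\\
w_t(\lambda,Y)=(2\pi t)^{-n/2}\det\Big(\frac{2t|J_\lambda|}{\sinh(2t|J_\lambda|)}\Big)^{1/2}e^{-\la Q_\lambda Y,Y\ra}.
\end{gather*}
The functions of $|J_\lambda|$ are defined at $0$ by continuity, so $Q_\lambda=\frac1{2t}$ on $\ker J_\lambda$.

\subsection{An integrated Gutzmer formula}
Let $\pi$ be irreducible. Then $Z\in\z$ acts by $i\la\lambda,Z\ra$ for some $\lambda\in\z$. By Schur's lemma, $Y\in\ker J_\lambda$ acts by $i\la p,Y\ra$ for some $p\in\ker J_\lambda$, whose component in $\z$ is $\lambda$. We say that $\pi$ has \emph{type} $(\lambda,p)$.

The range of $J_\lambda$ is an orthogonal sum of $d$ planes with orthonormal bases $U_j,I_\lambda U_j$, on which $|J_\lambda|=a_j>0$. Write $Y=Y_0+\sum_{j\ge1}Y_j$ accordingly, with $Y_0\in\ker J_\lambda$. By the Stone--von Neumann theorem, $\pi$ can be realised on $L^2(\R^d)$ with $U_j=\sqrt{a_j}\,\partial_j$ and $I_\lambda U_j=i\sqrt{a_j}\,x_j$. The normalised Hermite functions $h_\bk$, $\bk\in\N_0^d$, are eigenvectors of $H$ with eigenvalues $E_\bk=|p|^2+\sum(2k_j+1)a_j$.

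The unitary operators $\exp i\sum\theta_j(x_j^2-\partial_j^2)$ act on the $h_\bk$ by distinct characters, and conjugation by them rotates the $d$ planes independently. So in computing $\|e^{iY}h_\bk\|$ we may assume that $iY_j$ acts as $\sqrt{a_j}\,|Y_j|x_j$. Mehler's formula
$$\sum_kr^kh_k(x)^2=\big(\pi(1-r^2)\big)^{-1/2}\exp\Big(-\frac{1-r}{1+r}x^2\Big)$$
and a Gaussian integration then give, for $0\le r_j<1$,
\begin{equation}\label{gen}
\sum_\bk r^\bk\|e^{iY}h_\bk\|^2=e^{-2\la p,Y\ra}\prod_{j=1}^d\frac1{1-r_j}\exp\Big(\frac{1+r_j}{1-r_j}\,a_j|Y_j|^2\Big).
\end{equation}

For an arbitrary unitary representation let $D$ be the $\z$-valued self-adjoint operator with $\pi(\exp Z)=e^{i\la D,Z\ra}$, $Z\in\z$. Then $w_t(D,Y)$ is a bounded positive operator commuting with $\pi$.

For the Schr\"odinger representation of the Heisenberg group, the next identity is a form of Byun's theorem \cite{By}. The idea of proving it by averaging over rotations comes from Thangavelu's Gutzmer formula \cite{T}.

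\begin{prop}\label{prop:gutz}
For every unitary representation of $G$ and every vector $v$ in the domain of all $e^{iY}$,
\begin{equation}\label{gutz}
\int_\g\big\la w_t(D,Y)e^{iY}v,e^{iY}v\big\ra\,dY=\|e^{tH}v\|^2\in[0,\infty].
\end{equation}
If $D=\lambda$ is scalar, then for every $k\in\N$
\begin{equation}\label{mom}
\int_\g|Y|^{2k}\|e^{iY}v\|^2w_t(\lambda,Y)\,dY\le C_{k,\lambda,t}\|(1+H)^{k/2}e^{tH}v\|^2.
\end{equation}
\end{prop}

\begin{proof}
All operators involved decompose along a direct integral of irreducibles. By Tonelli's theorem we may therefore assume that $\pi$ is irreducible, of type $(\lambda,p)$.

Let $\omega\ge0$ be an integrable function on $\g$ that is invariant under the rotations of the $d$ planes. For $N>0$ the bounded operator $\int\min(e^{2iY},N)\,\omega(Y)\,dY$ commutes with the unitary operators above. Hence it is diagonal in the Hermite basis. Letting $N\to\infty$, we obtain by monotone convergence
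$$\int\|e^{iY}v\|^2\omega(Y)\,dY=\sum_\bk|\la v,h_\bk\ra|^2\int\|e^{iY}h_\bk\|^2\omega(Y)\,dY.$$
It remains to treat $v=h_\bk$. The integrals then factor, once $|Y|^{2k}$ is bounded by $C\sum_{j\ge0}|Y_j|^{2k}$. The factor for one plane is computed from (\ref{gen}). For small $r$,
\begin{multline*}
\frac{a}{\pi\sinh2ta}\int_{\R^2}\frac{|y|^{2k}}{1-r}\exp\Big(\Big(\frac{1+r}{1-r}-\coth2ta\Big)a|y|^2\Big)dy\\
=k!\,\Big(\frac{(1-r)\sinh2ta}{a}\Big)^k\big(e^{-2ta}-re^{2ta}\big)^{-k-1}.
\end{multline*}
The coefficient of $r^\ell$ equals $e^{2ta(2\ell+1)}$ if $k=0$, and is $O((1+\ell)^ke^{2ta(2\ell+1)})$ in general. The factor for $\ker J_\lambda$ is the integral of $|Y_0|^{2k}e^{-2\la p,Y_0\ra}$ against the centred Gaussian of variance $t$. It equals $e^{2t|p|^2}$ if $k=0$, and is $O((1+|p|^2)^ke^{2t|p|^2})$ in general. Both assertions follow.
\end{proof}

\subsection{Ground states}
Let $\Gamma$ be a lattice, and let $\Lambda\subset\z$ be the lattice of those $\lambda$ for which $\exp Z\mapsto e^{i\la\lambda,Z\ra}$ is trivial on $\Gamma\cap\exp\z$. The manifold $M$ is a principal torus bundle over the torus $M/\exp\z$. Therefore
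$$L^2(M)=\bigoplus_{\lambda\in\Lambda}\CH_\lambda,$$
where $D=\lambda$ on $\CH_\lambda$, and each $\CH_\lambda$ is nonzero.

Let $\alpha\in\Lambda$ and $p\in\ker J_\alpha$. A \emph{ground state of type $(\alpha,p)$} is a nonzero smooth $f\in\CH_\alpha$ with
\begin{equation}\label{ground}
(Y-iI_\alpha Y)f=i\la p,Y\ra f\qquad(Y\in\g).
\end{equation}
Every $\CH_\alpha$ contains a ground state, namely the vector $h_0$ of any irreducible subspace. A ground state is an eigenfunction of $H$, because on $\CH_\alpha$
$$-U_j^2-(I_\alpha U_j)^2=a_j-(U_j+iI_\alpha U_j)(U_j-iI_\alpha U_j).$$
Since (\ref{ground}) is of first order, $f^k$ is a ground state of type $(k\alpha,kp)$ for every $k\ge1$. For Heisenberg manifolds this is the multiplication of theta functions, cf.\ \cite{To}. Products of ground states of unrelated types behave quite differently.

\begin{lem}\label{lem:prod}
Let $f,f'$ be ground states of types $(\alpha,p)$ and $(\beta,q)$, with holomorphic extensions $F,F'$. Then $FF'\in\im T_t$ if and only if $Q_{\alpha+\beta}-|J_\alpha|-|J_\beta|$ is positive definite.
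\end{lem}

\begin{proof}
With $I=I_\alpha$ we have
$$\exp iY=\exp(-IY)\exp(iY+IY)\exp\big(\tfrac i2[IY,Y]\big)$$
and $\la\alpha,[IY,Y]\ra=-\la|J_\alpha|Y,Y\ra$. So (\ref{ground}) gives
$$F_Y(m)=e^{-\la p,Y\ra+\frac12\la|J_\alpha|Y,Y\ra}f(m\exp(-I_\alpha Y)),$$
and similarly for $F'$.

The functions $|f|^2$ and $|f'|^2$ are nonzero and real analytic on the torus $M/\exp\z$, on which $G$ acts by translations. The integral of a translate of $|f|^2$ times a translate of $|f'|^2$ is thus positive. By compactness it lies between two positive constants. Hence
$$\|(FF')_Y\|^2\asymp e^{-2\la p+q,Y\ra+\la(|J_\alpha|+|J_\beta|)Y,Y\ra}.$$
As $ff'\in\CH_{\alpha+\beta}$, the lemma follows from (\ref{slice}) and (\ref{gutz}).
\end{proof}

We shall use this lemma together with the following consequence of the Cauchy--Schwarz inequality, valid for every positive measure $\mu$:
\begin{equation}\label{CS}
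\|FF'\|_\mu^2\le\|F^2\|_\mu\,\|F'^2\|_\mu.
\end{equation}

\section{The image of the heat kernel transform}

\subsection{Groups of step two}

\begin{thm}\label{thm:two}
Let $G$ have step at most two, and let $\Gamma$ be any discrete subgroup. A function $F\in\CO_2(M_\C)$ lies in $\im T_t$ if and only if
$$\int_\g\big\la w_t(D,Y)F_Y,F_Y\big\ra\,dY<\infty.$$
For $F=T_tf$ this integral equals $\|f\|^2$.

If $\Gamma$ is a lattice, then $T_t$ is a unitary map
$$L^2(M)\longrightarrow\bigoplus_{\lambda\in\Lambda}\CB\big(\CH_\lambda,w_t(\lambda,Y)\,dY\big),$$
and every closed invariant subspace of an $\CH_\lambda$ is a tempered Bergman subspace.
\end{thm}

\begin{proof}
By (\ref{slice}) and (\ref{gutz}) the integral equals $\|e^{tH}F_0\|^2$. It is finite exactly when $F_0=e^{-tH}f$ for some $f\in L^2(M)$, and then $F=T_tf$ by the identity theorem. If $F_0$ lies in a closed invariant subspace, so does $f$. Condition (\ref{temp}) follows from (\ref{mom}).
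\end{proof}

For the standard Heisenberg nilmanifold, integrating out the central variable gives the twisted Bergman spaces of \cite{KTX2}.

\subsection{An obstruction in higher step}
From now on $G$ has arbitrary step. By (\ref{bern}), in a tempered Bergman subspace the derivatives of the transform of a smooth function remain in the image. This property alone forces step two.

\begin{prop}\label{prop:der}
Let $\pi$ be irreducible. Suppose that $Xe^{-tH}f$ lies in the range of $e^{-tH}$ for every smooth vector $f$ and every $X\in\g$. Then $d\pi(\g^3)=0$.
\end{prop}

\begin{proof}
We first show that, for all $X\in\g$ and $\eps>0$ and all smooth $u$,
\begin{equation}\label{gain}
\|[\Delta,X]u\|\le C_{X,\eps}\|(1+H)^{1/2+\eps}u\|.
\end{equation}
By the closed graph theorem, $\|e^{tH}Xe^{-tH}f\|\le C\|(1+H)^Kf\|$ for some $K$. Let $P_k$ be the spectral projection of $H$ for $[k,k+1)$. Then
$$\|P_lXP_k\|\le C(1+k)^Ke^{-t|l-k|}$$
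for $l\ge k$, and by taking adjoints also for $l<k$. By (\ref{ell}) we also have $\|P_lXP_k\|\le C(1+k)^{1/2}$. A geometric mean of the two bounds gives, for some $\delta>0$,
$$\|P_l[\Delta,X]P_k\|\le(|l-k|+2)\|P_lXP_k\|\le C(1+k)^{1/2+\eps}e^{-\delta|l-k|}.$$
Young's inequality on $\ell^2(\Z)$ now yields (\ref{gain}).

Passing to a quotient, we assume that $d\pi$ is injective on $\g$. Suppose that $s\ge3$. The centre is then $\g^s=\R Z$, where $Z$ acts by $i$. Choose a non-central $N\in\g^{s-1}\subset\g^2$, and define $U\ne0$ by
$$[Y,N]=\la U,Y\ra Z\qquad(Y\in\g).$$
By the Jacobi identity, an element whose brackets with $\g$ are all central commutes with $\g^2$. Since $[U,N]\ne0$, there are thus $X,B\in\g$ such that $A=[U,X]$ satisfies $[B,A]\neq0$.

Choose a smooth unit vector $u_0$ with $[B,A]u_0\ne0$. For large $r$ put
$$\sigma=r^{2s},\qquad u_r=\pi(\exp rB)u_0,\qquad u=\pi(\exp\sigma N)u_r.$$
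The map $\Ad(\exp(-rB))$ is a polynomial in $r$ of degree less than $s$. So $\|Pu_r\|=O(\sigma)$ for each fixed $P$ of degree at most two in the enveloping algebra. Also $\|Au_r\|=\|(\Ad(\exp(-rB))A)u_0\|\ge cr$, since this is the norm of a non-constant polynomial in $r$.

Conjugation by $\pi(\exp\sigma N)$ replaces each $Y\in\g$ by $Y+i\sigma\la U,Y\ra$. Since $[\Delta,X]=\sum_j(X_j[X_j,X]+[X_j,X]X_j)$, and $U\perp\g^2$ because $N$ commutes with $\g^2$, we get
\begin{align*}
\|[\Delta,X]u\|&=\|[\Delta,X]u_r+2i\sigma Au_r\|\ge c\sigma r,\\
\|\Delta u\|&=\|(\Delta+2i\sigma U-\sigma^2|U|^2)u_r\|\le C\sigma^2
\end{align*}
for large $r$. By (\ref{gain}) and H\"older's inequality, $\sigma r\le C\sigma^{1+2\eps}$ for $\eps<\frac12$. That is, $r\le Cr^{4s\eps}$, which is false for $\eps<\frac1{4s}$.
\end{proof}

\subsection{Engel quotients}
The Engel algebra has a basis $A$, $B$, $[A,B]$, $[A,[A,B]]$, all other brackets being zero. We say that a compact $M$ \emph{has an Engel quotient} if some epimorphism of $G$ onto the Engel group maps $\Gamma$ onto a lattice.

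This holds for every lattice if $s\ge3$ and $\dim\g/\g^2=2$: divide by the preimage of a rational hyperplane in $\g^3/\g^4$. It also holds for every lattice in a free nilpotent group of step $s\geq3$: choose rational free generators and first divide by all but two of them.

For such $M$ no moment condition is needed. The reason is the following property of the quartic oscillator.

\begin{lem}\label{lem:quartic}
Let $P\ge0$ be a real polynomial of degree four. Let $\psi_0,\psi_1,\dots$ be real orthonormal eigenfunctions of $-\partial^2+P$, for the eigenvalues $E_0<E_1<\cdots$. For each $\eps>0$ there are $C$ and $L$ such that
$$|\psi_k(z)|\le Ce^{\eps E_k}\sum_{j\le L}|\psi_j(z)|\qquad(k\ge0,\ z\in\C).$$
\end{lem}

\begin{proof}
The $\psi_k$ are entire. By the inequalities of Sobolev and Gronwall,
\begin{equation}\label{loc}
|\psi_k|+|\psi_k'|\le\exp\big(C(1+E_k^{1/2})\big)
\end{equation}
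on any fixed compact set. Given $z_0$, choose $j$ such that $\psi_j$ has the least order of vanishing at $z_0$. All quotients $\psi_k/\psi_j$ are then holomorphic on a fixed closed disc about $z_0$. So (\ref{loc}) and the maximum principle prove the assertion on compact sets. As the $\psi_k$ are real on $\R$, it remains to consider large $z$ in the closed upper half plane.

On the Riemann surface of $\log z$, for large $|z|$, put $\zeta=\int^z\sqrt P\sim cz^3$ and $u_k=P^{1/4}\psi_k$. For large $r$, $z$ is a holomorphic function of $\zeta$ on $\{|\zeta|\ge r,\ -2\pi\le\arg\zeta\le5\pi\}$, and there
$$u_k''=(1+q_k)u_k,\qquad|q_k(\zeta)|\le C(1+E_k)|\zeta|^{-4/3}.$$
Let $\Sigma_1,\Sigma_2,\Sigma_3$ be the parts of this region on which $\arg\zeta$ lies in $[-\pi,\pi]$, $[\pi,2\pi]$, $[2\pi,4\pi]$. Together they cover all large $z$ in the closed upper half plane. Let $\omega$ equal $|e^{-\zeta}|$, $e^{|\re\zeta|}$, $|e^\zeta|$ on these sets, respectively.

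We first bound $u_0$ and $u_1$ from below. By the Liouville--Green theorem \cite[Ch.~6, \S11]{O}, for fixed $k$ and $l=0,1,2,3$ there is a solution $y_l\sim\exp(-(-1)^l\zeta)$ as $\zeta\to\infty$, uniformly in $|\arg\zeta-l\pi|\le\frac54\pi$. Square integrability at $+\infty$ and at $-\infty$ gives $u_k=a_ky_0=b_ky_3$ with $a_kb_k\ne0$. Expanding $u_k$ in the basis $y_1,y_2$ and comparing on the rays $\arg\zeta=\pi$ and $2\pi$, we find
$$u_k=a_ke^{-\zeta}(1+o(1))+b_ke^{\zeta}(1+o(1))\quad\text{on }\Sigma_2.$$
The real function $\psi_1/\psi_0$ changes sign exactly once. So its limits $a_1/a_0$ and $b_1/b_0$ at $\pm\infty$ have opposite signs, and $(a_0,b_0)$, $(a_1,b_1)$ are linearly independent. It follows that $|u_0|+|u_1|\ge c\,\omega$ for large $\zeta$ in all three sectors.

Now we bound $u_k$ from above. We have $(u_k\pm u_k')'=\pm(u_k\pm u_k')\pm q_ku_k$. Apply Gronwall's inequality along rays starting from $|\zeta|=r$, and use (\ref{loc}) for the initial values. This gives
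$$|u_k(\zeta)|\le M_ke^{|\re\zeta|},\qquad M_k=\exp\big(C_r(1+E_k^{1/2})+Cr^{-1/3}E_k\big).$$
The function $e^\zeta u_k$ is bounded on $\Sigma_1$, and is at most $e^{2r}M_k$ in modulus on its boundary. By the Phragm\'en--Lindel\"of principle the latter bound holds throughout $\Sigma_1$. The same applies to $e^{-\zeta}u_k$ on $\Sigma_3$. Thus $|u_k|\le e^{2r}M_k\,\omega$ in all three sectors, and it suffices to choose $r$ with $Cr^{-1/3}<\eps$.
\end{proof}

\begin{cor}\label{cor:engel}
Let $\pi$ be an irreducible representation of $G$ that factors through an epimorphism onto the Engel group and is non-trivial on the centre of that group. Then no Bergman subspace contains $\pi$.
\end{cor}

\begin{proof}
By Kirillov theory, $\pi$ is induced from a character of the three-dimensional abelian ideal of the Engel algebra. So it can be realised on $L^2(\R)$ as follows. A unit normal to the ideal acts by $\partial$, and the ideal acts by multiplication by $i$ times real polynomials, whose largest degree is two. Hence $H=-\partial^2+P$ with $P$ as in Lemma \ref{lem:quartic}.

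Further, $\pi(\exp Y)\psi(x)=e^{iq(x,Y)}\psi(x+\ell(Y))$ with $q$ polynomial and $\ell$ linear. For $\psi=\psi_k$ this formula continues to $Y\in\g_\C$. So the lemma, with $\eps=t/2$, gives
$$\|e^{iY}\psi_k\|^2\le Ce^{tE_k}\sum_{j\le L}\|e^{iY}\psi_j\|^2\qquad(Y\in\g).$$
In a Bergman subspace we would have $\int\|e^{iY}\psi_k\|^2d\mu\asymp e^{2tE_k}$. Then $e^{2tE_k}\le Ce^{tE_k}$ for all $k$, which is impossible.
\end{proof}

\subsection{Characterization of step two}

\begin{thm}\label{thm:main}
Let $\Gamma$ be a lattice in $G$. For any left-invariant metric and any $t>0$, the following are equivalent.
\begin{enumerate}
\item $G$ has step at most two.
\item Every isotypic component of $L^2(M)$ for the centre of $G$ is a Bergman subspace.
\item $L^2(M)$ is an orthogonal direct sum of tempered Bergman subspaces.
\end{enumerate}
If $M$ has an Engel quotient, then $L^2(M)$ is not an orthogonal direct sum of Bergman subspaces, tempered or not.
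\end{thm}

\begin{proof}
By Theorem \ref{thm:two}, (1) implies (2) and (3). Suppose now that $s\ge3$.

Let $G'$ be the quotient of $G$ by the product of its centre and $\exp\g^3$. It has step two: if it were abelian, then $\g^3\subset\g^4$, and so $\g^3=0$. On the corresponding quotient of $M$ choose ground states $f\in\CH_\alpha$ and $f'\in\CH_{-\alpha}$, with $\alpha$ so large that $\|J_\alpha\|>\frac1{4t}$. Pull them back to $M$. Then $f^2$, $f'^2$ and $ff'$ are invariant under the centre of $G$, and the first two are eigenfunctions. If the space of invariants were a Bergman subspace, (\ref{CS}) would give $FF'\in\im T_t$. As $Q_0=\frac1{2t}$, this contradicts Lemma \ref{lem:prod}. So (2) fails.

Let $V$ be a tempered Bergman subspace, let $f\in V$ be smooth, and let $X\in\g$. By (\ref{bern}) and (\ref{temp}), the holomorphic extension of $Xe^{-tH}f$ lies in $\CB(V,\mu)=T_t(V)$. Hence Proposition \ref{prop:der} applies to every irreducible subspace of $V$, and $\g^3$ acts trivially on $V$. Since $\g^3$ does not act trivially on $L^2(M)$, (3) fails.

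Finally, if $M$ has an Engel quotient, then $L^2(M)$ contains a representation as in Corollary \ref{cor:engel}. In any invariant orthogonal decomposition, some summand contains a copy of it.
\end{proof}

\begin{rem}
In particular, for free nilpotent groups and for groups with $\dim\g/\g^2=2$, the word ``tempered'' may be deleted from (3). We do not know whether this is so for every $G$. The equivalence of (1) and (2) involves no moment condition.
\end{rem}

\section{Finite sums of Bergman spaces with signed weights}

Let $G$ have step exactly two, and let $\Gamma$ be a lattice. For $S\subset\Lambda$ put $\CH_S=\bigoplus_{\lambda\in S}\CH_\lambda$. A real function $W\in L^1_{\rm loc}(\g)$ is a \emph{signed weight for $S$} if the following two conditions hold.
\begin{enumerate}
\item[(a)] The space $\CB(\CH_S,|W|\,dY)$ contains all eigenfunctions in $\CH_S$ and is contained in $\im T_t$.
\item[(b)] Every $F=T_tf$ in this space satisfies $\|f\|^2=\int_\g\|F_Y\|^2W(Y)\,dY$.
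\end{enumerate}
In that case $T_t(\CH_S)$ is the completion of $\CB(\CH_S,|W|\,dY)$ for the inner product defined by $W$. This is the kind of description given in \cite[Theorem 4.13]{KTX2}, except that here the integrals converge absolutely.

\subsection{Construction of signed weights}
The construction uses the discreteness of $\Lambda$. It is modelled on Boas's theorem \cite{Bo} that every real sequence is the moment sequence of a signed measure on a half line.

\begin{prop}\label{prop:constr}
Suppose that on $S$ the map $\lambda\mapsto|J_\lambda|$ agrees with a linear map defined on $\z$. Then $S$ has a signed weight.
\end{prop}

\begin{proof}
Write $Y=y+\eta$ with $y\perp\z$ and $\eta\in\z$. By assumption there are a quadratic map $b:\z^\perp\to\z$ and a vector $\xi\in\z$ such that
$$\la|J_\lambda|y,y\ra=\la\lambda,b(y)\ra,\qquad\tr|J_\lambda|=\la\lambda,\xi\ra\qquad(\lambda\in S).$$
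Since $\lambda\mapsto J_\lambda$ is injective, $\la\lambda,\xi\ra\ge c|\lambda|$ on $S$. Put
$$g_\lambda(y)=\int_\z w_t(\lambda,y+\eta)e^{-2\la\lambda,\eta\ra}d\eta=c_\lambda e^{-\la Q_\lambda y,y\ra}.$$
As $Q_\lambda>|J_\lambda|$, the function $g_\lambda(y)e^{\la\lambda,b(y)\ra}$ is a decaying Gaussian for $\lambda\in S$.

In linear coordinates in which $\Lambda$ is the integer lattice, the entire function $\prod_je^{\lambda_j^2}\sin(\pi\lambda_j)/(\pi\lambda_j)$ decays like a Gaussian in imaginary directions. By Fourier inversion and a shift of contour, it is the Laplace transform of a real continuous function that decays faster than any exponential. We thus obtain such a function $\varphi$ on $\z$ with
$$\int_\z\varphi(\eta)e^{-2\la\lambda,\eta\ra}d\eta=\delta_{\lambda,0}\qquad(\lambda\in\Lambda).$$
For $\nu\in S$, and a number $\rho_\nu>0$ to be chosen, let
$$W_\nu(y+\eta)=g_\nu(y)\,e^{2\la\nu,\eta\ra}\,\varphi\big(\eta-\tfrac12b(y)+\rho_\nu\xi\big).$$
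For $\lambda\in S$ a translation in $\eta$ gives
\begin{align}
\int_\z W_\nu\,e^{-2\la\lambda,\eta\ra}d\eta&=\delta_{\lambda,\nu}\,g_\nu(y),\label{marg}\\
\int_\z|W_\nu|\,e^{\la\lambda,b(y)-2\eta\ra}d\eta&=C_{\nu-\lambda}\,e^{-2\rho_\nu\la\nu-\lambda,\xi\ra}g_\nu(y)e^{\la\nu,b(y)\ra},\label{abs}
\end{align}
where $C_{\nu-\lambda}$ does not depend on $\rho_\nu$.

Given $\nu$, only finitely many $\lambda\in S$ satisfy $\la\lambda,\xi\ra<\la\nu,\xi\ra$. Choose $\rho_\nu$ so large that, for all of these, the integral of (\ref{abs}) against $e^{|\nu||y|}dy$ is at most $e^{-|\nu|}$. For fixed $\lambda\in S$ and $A>0$, all but finitely many $\nu\in S$ satisfy $\la\nu,\xi\ra>\la\lambda,\xi\ra$ and $|\nu|\ge A$. Hence
\begin{equation}\label{sum}
\sum_{\nu\in S}\int_\g|W_\nu|\,e^{\la\lambda,b(y)-2\eta\ra+A|y|}\,dY<\infty.
\end{equation}
In particular $W=\sum_\nu W_\nu$ converges in $L^1_{\rm loc}$.

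By (\ref{gen}), an eigenfunction $F$ in $\CH_\lambda$ satisfies $\|F_Y\|^2\le Ce^{\la\lambda,b(y)-2\eta\ra+A|y|}$ for some $A$. So (\ref{sum}) shows that all eigenfunctions in $\CH_S$ lie in $\CB(\CH_S,|W|\,dY)$.

Now let $F$ be any element of this space, with components $F^\lambda$, $\lambda\in S$. Then $\|F_Y\|^2=\sum_\lambda e^{-2\la\lambda,\eta\ra}\|F^\lambda_y\|^2$. Fubini's theorem and (\ref{marg}) give
$$\int_\g\|F_Y\|^2W\,dY=\sum_{\lambda\in S}\int\|F_y^\lambda\|^2g_\lambda(y)\,dy=\int_\g\big\la w_t(D,Y)F_Y,F_Y\big\ra\,dY.$$
The left side is finite, so Theorem \ref{thm:two} gives the rest of (a), and (b).
\end{proof}

\subsection{The number of summands}

\begin{prop}\label{prop:nec}
If $\Lambda$ is a finite union of sets with signed weights, then the maps $J_\lambda$, $\lambda\in\z$, commute.
\end{prop}

\begin{proof}
Let $S$ have a signed weight. By (a), (\ref{CS}) and Lemma \ref{lem:prod}, for $\alpha,\beta\in\Lambda$,
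\begin{equation}\label{three}
2\alpha,\ 2\beta,\ \alpha+\beta\in S\quad\Longrightarrow\quad|J_\alpha|+|J_\beta|\le Q_{\alpha+\beta}.
\end{equation}
Consider the Hermitian maps $A(\lambda)=iJ_\lambda$ on $\g_\C$. Let $P_\pm(\lambda)$ be their positive and negative spectral projections. These are homogeneous of degree zero, and real analytic on the open dense cone $\Omega\subset\z$ on which the rank is maximal. We claim that
\begin{equation}\label{perp}
P_-(\lambda)P_+(\lambda')=0\quad\text{if $\lambda,\lambda'$ lie in the same component of $\Omega$.}
\end{equation}

Fix $a\in\Lambda\cap\Omega$, $b\in\Lambda$ and an integer $j_0\ge1$. By van der Waerden's theorem there is an $L$, depending only on the number of sets, with the following property. For every $K\in\N$ there are integers $j,d$ with $j_0\le j-d<j+d\le j_0+L$ such that the three points
$$\lambda_0=2(Ka+jb),\qquad\lambda_\pm=\lambda_0\pm2db$$
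lie in one of the sets. Fix a pair $(j,d)$ that occurs for infinitely many $K$.

For these $K$, (\ref{three}) gives $|A(\lambda_-)|+|A(\lambda_+)|\le2Q_{\lambda_0}$. Subtract $A(\lambda_-)+A(\lambda_+)=2A(\lambda_0)$, and use $|A(\lambda_-)|\ge A(\lambda_-)$. We obtain
$$|A(\lambda_+)|-A(\lambda_+)\le2\big(Q_{\lambda_0}-A(\lambda_0)\big).$$
For large $K$, the nonzero eigenvalues of $A(\lambda_0)$ and $A(\lambda_+)$ have modulus comparable to $K$. So the left side is at least $cKP_-(\lambda_+)$, while the right side is $O(e^{-cK})$ on the range of $P_+(\lambda_0)$. Consider the analytic germ
$$\Phi(x,x')=P_-(a+xb)P_+(a+x'b).$$
We have shown that it is exponentially small in $K$ at infinitely many of the points $(j+d,j)/K$. It therefore vanishes on the line spanned by $(j+d,j)$.

Since $1<(j+d)/j\le1+L/j_0$, varying $j_0$ produces infinitely many such lines, and so $\Phi=0$. In particular $P_-(a+xb)P_+(a)=0$ for all $b\in\Lambda$ and small $x$. Thus the Taylor series of $P_-(\lambda)P_+(a)$ at $\lambda=a$ vanishes, which proves (\ref{perp}) for $\lambda'=a$. The rays through such $a$ are dense in $\Omega$, so the claim follows.

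The space $\g_\C$ is an orthogonal sum of minimal subspaces invariant under all $A(\lambda)$. Let $E$ be one of them, let $\Omega'$ be a component of $\Omega$, and put $E_+=\sum_{\lambda\in\Omega'}P_+(\lambda)E$. For $u\in E_+$ and $\lambda\in\Omega'$ we have $P_-(\lambda)u=0$ by (\ref{perp}). Hence $A(\lambda)u\in E_+$ and $\la A(\lambda)u,u\ra\ge0$. As $\Omega'$ spans $\z$, the subspace $E_+$ is invariant, so it equals $E$ or $0$. In both cases $A(\lambda)|_E$ is semidefinite for $\lambda\in\Omega'$.

By density, $A(\lambda)|_E$ is semidefinite for all $\lambda\in\z$. The trace is therefore injective on the real vector space of these maps, which thus has dimension at most one. So the $A(\lambda)$ commute on every $E$.
\end{proof}

\begin{thm}\label{thm:finite}
Let $G$ have step two, and let $\Gamma$ be a lattice.
\begin{enumerate}
\item $\Lambda$ has a finite partition into sets with signed weights if and only if the maps $J_\lambda$, $\lambda\in\z$, commute.
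\item Such a partition has at least two members. If $\dim\z=1$, then two suffice, namely $\{\lambda\ge0\}$ and $\{\lambda<0\}$.
\item There is no finite partition of $\Lambda$ for which all $\CH_S$ are Bergman subspaces.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Necessity is Proposition \ref{prop:nec}. If the $J_\lambda$ commute, then the $iJ_\lambda$ are simultaneously diagonal, and their eigenvalues are real linear forms in $\lambda$. Partition $\Lambda$ according to the signs of these forms, and apply Proposition \ref{prop:constr}.

(2) For $S=\Lambda$, condition (\ref{three}) fails when $\beta=-\alpha$ is large. If $\dim\z=1$, then $|J_\lambda|$ is linear on each closed half line.

(3) Take a ground state $f$ of type $(\alpha,p)$ with $\alpha\ne0$. Since $f^k$ is a ground state, $\CH_{k\alpha}$ contains an irreducible subspace of type $(k\alpha,kp)$ for every $k\ge1$. Let $a_j$ and $Y_j$ refer to $J_\alpha$. For the Hermite basis of this subspace and for $\tau>0$, formula (\ref{gen}) gives
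\begin{align*}
\Theta_{k,\tau}(Y)&:=\sum_\bk e^{-2\tau E_\bk}\|e^{iY}h_\bk\|^2\\
&\phantom{:}=c_{k,\tau}\exp\Big(-2k\la p,Y\ra+\sum_{j\ge1}ka_j\coth(2\tau ka_j)|Y_j|^2\Big).
\end{align*}
Some member $S$ of a finite partition contains three points $k_i\alpha$ with $1\le k_1<k_2<k_3$. Suppose that $\CH_S$ is a Bergman subspace with measure $\mu$. Then $\int\Theta_{k_i,\tau}\,d\mu\asymp\sum_\bk e^{-2(\tau-t)E_\bk}$, which is finite for $\tau>t$ and infinite for $\tau=t$.

Write $k_2=\theta k_1+(1-\theta)k_3$. Since $x\coth x$ is strictly convex, we have $\Theta_{k_2,t}\le C\,\Theta_{k_1,\tau}^\theta\Theta_{k_3,\tau}^{1-\theta}$ for $\tau>t$ close to $t$. H\"older's inequality gives a contradiction.
\end{proof}

\begin{rem}
Part (2) applies to all lattices and all left-invariant metrics on Heisenberg groups. Products of Heisenberg groups with product metrics satisfy the condition in (1). For an H-type group whose centre has dimension at least two, orthogonal unit vectors $\lambda,\lambda'$ give anticommuting complex structures $J_\lambda,J_{\lambda'}$ on $\z^\perp$. The corresponding nilmanifolds, studied in \cite{DT}, therefore require infinitely many summands even with signed weights.
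\end{rem}

\begin{thebibliography}{KTX2}

\bibitem[B]{B} V. Bargmann, \emph{On a Hilbert space of analytic functions and an associated integral transform, Part I}, Comm. Pure Appl. Math. \textbf{14} (1961), 187--214.

\bibitem[Bo]{Bo} R. P. Boas, \emph{The Stieltjes moment problem for functions of bounded variation}, Bull. Amer. Math. Soc. \textbf{45} (1939), 399--404.

\bibitem[By]{By} D.-W. Byun, \emph{Inversions of Hermite semigroup}, Proc. Amer. Math. Soc. \textbf{118} (1993), 437--445.

\bibitem[CG]{CG} L. Corwin and F. P. Greenleaf, \emph{Representations of nilpotent Lie groups and their applications, Part I}, Cambridge University Press, 1990.

\bibitem[DT]{DT} A. Dasgupta and S. Thangavelu, \emph{Heat kernel transform on nilmanifolds associated to H-type groups}, arXiv:1006.2531.

\bibitem[G]{G} R. Goodman, \emph{Complex Fourier analysis on a nilpotent Lie group}, Trans. Amer. Math. Soc. \textbf{160} (1971), 373--391.

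\bibitem[H]{H} B. C. Hall, \emph{The Segal--Bargmann ``coherent state'' transform for compact Lie groups}, J. Funct. Anal. \textbf{122} (1994), 103--151.

\bibitem[HL]{HL} B. C. Hall and W. Lewkeeratiyutkul, \emph{Holomorphic Sobolev spaces and the generalized Segal--Bargmann transform}, J. Funct. Anal. \textbf{217} (2004), 192--220.

\bibitem[KOS]{KOS} B. Kr\"otz, G. \'Olafsson and R. J. Stanton, \emph{The image of the heat kernel transform on Riemannian symmetric spaces of the noncompact type}, Int. Math. Res. Not. 2005, no. 22, 1307--1329.

\bibitem[KTX1]{KTX1} B. Kr\"otz, S. Thangavelu and Y. Xu, \emph{The heat kernel transform for the Heisenberg group}, J. Funct. Anal. \textbf{225} (2005), 301--336.

\bibitem[KTX2]{KTX2} B. Kr\"otz, S. Thangavelu and Y. Xu, \emph{Heat kernel transform for nilmanifolds associated to the Heisenberg group}, Rev. Mat. Iberoam. \textbf{24} (2008), 243--266; numbering as in arXiv:math/0607134.

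\bibitem[N]{N} E. Nelson, \emph{Analytic vectors}, Ann. of Math. (2) \textbf{70} (1959), 572--615.

\bibitem[O]{O} F. W. J. Olver, \emph{Asymptotics and special functions}, Academic Press, 1974.

\bibitem[S]{S} M. B. Stenzel, \emph{The Segal--Bargmann transform on a symmetric space of compact type}, J. Funct. Anal. \textbf{165} (1999), 44--58.

\bibitem[T]{T} S. Thangavelu, \emph{An analogue of Gutzmer's formula for Hermite expansions}, arXiv:0704.2834.

\bibitem[To]{To} R. Tolimieri, \emph{Heisenberg manifolds and theta functions}, Trans. Amer. Math. Soc. \textbf{239} (1978), 293--319.

\end{thebibliography}

\end{document}
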